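# Counting the unstable radial modes of stratified stars

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive in general relativity the junction conditions for radial perturbations at an interface that carries surface energy, stress and charge, and through which matter changes phase at an arbitrary rate. For a star with any number of such interfaces we determine exactly the number of growing modes. This number does not depend on the conversion rates as long as they do not vanish, it follows from one static integration, and it obeys a turning-point rule. As applications, we extend Seidov's criterion to cores bounded by a stressed interface, and we prove the mass–radius rule, cusps included, for hybrid stars with any number of first-order transitions.

## 1. Introduction

The density in a compact star spans many orders of magnitude, and its matter is expected to pass through several phases. A sharp boundary between two of them can affect the stability of the star in two ways. It may have its own energy, tension and charge, and it may let matter through, converting one phase into the other.

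The first effect was analyzed by Pereira & Rueda (2015, hereafter PR15), who obtained boundary conditions for radial perturbations at an impermeable interface. They gave no general stability criterion, and they had to assume that each interface is stable by itself (see Pereira et al. 2014).

The second effect has been studied for *bare* interfaces, those with no surface content. Newtonian treatments include variational principles (Bisnovatyi-Kogan et al. 1975; Yudin et al. 2017) and finite kinetics in layered planets (Grinfeld & Grinfeld 2019). The conditions for infinitely slow and infinitely rapid conversion are due to Haensel et al. (1989) and, in general relativity, to Karlovini et al. (2004) and Pereira et al. (2018). The latter found numerically that stability ends at the maximum mass for rapid conversion, but survives beyond it for slow conversion (see also Rau & Sedrakian 2023; Mariani et al. 2026). Zhang (2026) has computed conversion rates at a bare hadron–quark interface. He finds numerically a secular instability on most of this "slow stable" branch, and notes that its neutral point does not depend on the mobilities. The rule of Bardeen et al. (1966), which counts unstable modes from the mass–radius curve, has been proved for stars without interfaces (Hadžić & Lin 2021; Hao & Xu 2026; see Lam 2026 for Newtonian liquids).

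In this work we treat both effects together, for charged relativistic stars with any number of interfaces. We make no assumption about the stability of the interfaces themselves.

We obtain the junction conditions (17), which contain the slow and rapid ones as limits and restore an inertial term that is missing in PR15. We show that the number of growing modes equals the index of an energy, Eq. (20), and we evaluate it by the node formula (22) and the turning-point rule (24). These lead to the small-core criterion (29) and to the complete count (31) for hybrid stars. To our knowledge, Eqs. (17), (22), (24) and (29) are new for interfaces with surface content, and Eq. (31) had not been proved even for bare ones.

Section 2 introduces the problem in Newtonian gravity, and section 3 gives the relativistic junction conditions. We count the unstable modes in section 4 and relate them to equilibrium sequences in section 5. Sections 6 and 7 treat small cores and hybrid stars, and section 8 discusses the results. We set $c=G=1$ and use the signature $-2$.

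## 2. Stability of classical systems with permeable interfaces

Consider an interface at $r=R$. We label its outer and inner sides by $+$ and $-$, and write $[X]\doteq X_+-X_-$. It has a surface density $\sigma$, a surface pressure $\mathcal P$ (the tension is $-\mathcal P$) and an elastic modulus $\mathcal K\doteq-(R/2)\,d\mathcal P/dR$.

Let the perturbations vary as $e^{st}$. If matter can cross the interface, the displacement $\zeta$ of the interface differs from the displacements $\xi_\pm$ of the adjacent fluid. Besides the Lagrangian change $\Delta$ we thus need the change seen by the interface,
$$DX_\pm=\Delta X_\pm+X'_\pm b_\pm,\qquad b_\pm\doteq\zeta-\xi_\pm .\tag{1}$$
The mass converted per unit area is $\chi=\rho_+b_+=\rho_-b_-$.

Let $m$ and $Q$ be the enclosed mass and charge, and $g=m/r^2$. Newton's law for the interface is
$$\sigma\ddot R=-[P]+\frac{2\mathcal P}{R}-\frac{\sigma}{2}(g_++g_-)+\frac{[Q^2]}{8\pi R^4}.\tag{2}$$
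We apply $D$, using $D\sigma=-2\sigma\zeta/R$, $Dg=-2g\zeta/R+4\pi\chi$, $DQ=Q'b$, $[g]=4\pi\sigma$ and $P'=-\rho g+QQ'/4\pi r^4$. All the terms in $\chi$ and $b_\pm$ cancel, leaving
$$[\Delta P]=\left\{\frac{2}{R^2}\big(3\mathcal P-2\mathcal K-2R[P]\big)-\sigma s^2\right\}\zeta .\tag{3}$$
For $\zeta=\xi_\pm$ this is the condition of PR15, apart from the term $\sigma s^2$. That term is needed: without it a shell in vacuum would have no oscillation frequency.

A second condition determines $\chi$. Conversion is driven by the jump of the specific enthalpy $\mu$, which vanishes in equilibrium. The flux $s\chi$ responds linearly to this jump, with an impedance $\mathcal Z(s)$:
$$[D\mu]=[\Delta P/\rho]+\chi\,[\mu'/\rho]=\mathcal Z(s)\,s\chi .\tag{4}$$

Since the microphysics is uncertain, we assume only two things about $\mathcal Z$:

- It is passive: analytic with $\operatorname{Re}\mathcal Z\ge0$ for $\operatorname{Re}s>0$, and real for $s>0$.
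- It exerts no static force: $s\mathcal Z(s)\to0$ as $s\to0^+$.

Examples are rapid conversion ($\mathcal Z=0$), a constant resistance, and the diffusive law $\mathcal Z\propto s^{-1/2}$. We call such an interface *permeable*. At an *impermeable* one, which is the slow limit, Eq. (4) is replaced by $\chi=0$.

## 3. Charged stratified systems in general relativity

The background metric is $ds^2=e^{2\alpha}dt^2-e^{2\beta}dr^2-r^2d\Omega^2$, with $\alpha$ continuous. Our hypotheses are the following.

1. The star has a regular center, no horizon, and finitely many layers, each smooth up to its boundaries. It ends at $r=R_s$, where $P=0$ and there is no shell.
2. Fluid elements are labeled by the enclosed baryon number $A$ and keep their charge. Each phase has an energy density $\rho(n,A)$, where $n$ is the baryon density. The dependence on $A$ allows for frozen entropy or composition.
3. Both $w\doteq\rho+P$ and $K\doteq n\,\partial P/\partial n$ are positive up to and including $R_s$, as for a condensed or self-bound surface.
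4. The energy $4\pi R^2\sigma\ge0$ of an interface depends only on its area, so that
$$D\sigma=-2(\sigma+\mathcal P)\zeta/R,\qquad D\mathcal P=-2\mathcal K\zeta/R.\tag{5}$$
5. At a permeable interface the background has $[\mu]=0$ and $[\theta]\neq0$, where $\mu\doteq w/n$ and $\theta\doteq e^{-\beta}/w$. For a bare interface, $[\theta]\ne0$ says that the transition is of first order.

Let a dot denote the derivative with respect to proper time, and define
$$W^2\doteq1+\dot r^2-\frac{2m}{r}+\frac{Q^2}{r^2},\quad g\doteq\frac{m}{r^2}+4\pi rP-\frac{Q^2}{r^3},\quad f\doteq\frac{QQ'}{4\pi r^4},\quad S\doteq8\pi P+\frac{Q^2}{r^4}.$$
In comoving time, the exact equations in each layer are (Misner & Sharp 1964; Bekenstein 1971)
$$A'=\frac{4\pi r^2n}{W},\quad m'=4\pi r^2\rho+\frac{QQ'}{r},\quad \ddot r=Wa-g,\quad wa=W(f-P'),\tag{6}$$
together with $\dot m=-4\pi r^2P\dot r$. Here $a$ is the proper acceleration, from which the lapse follows by quadrature. The junction conditions of Israel (1966) read
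$$[W]=-4\pi R\sigma,\qquad [a]=4\pi(\sigma+2\mathcal P),\qquad W_\pm a_\pm=\ddot R+g_\pm ,\tag{7}$$
where $W_\pm$ and $a_\pm$ now refer to the motion of the interface. A flow across it changes the normal stress in $g_\pm$ only at second order. In equilibrium,
$$W=e^{-\beta},\quad a=W\alpha'=g/W,\quad P'=f-w\alpha',\quad \alpha'+\beta'=4\pi rw/W^2 .\tag{8}$$

We first solve the constraints. Put $\epsilon\doteq\Delta m+4\pi r^2P\xi$. From $\Delta Q=0$ and $\Delta(X')=(\Delta X)'-\xi'X'$ we find
$$\Delta W=a\xi-\frac{\epsilon}{rW},\qquad\frac{\Delta n}{n}=\frac{\Delta W}{W}-\frac{2\xi}{r}-\xi' .\tag{9}$$
With $\Delta\rho=\mu\Delta n$, the equation for $m'$ then gives $\epsilon'=-(\alpha'+\beta')\epsilon$.

If $\delta A$ baryons cross an interface inward, then
$$\chi\doteq\frac{w_\pm b_\pm}{W_\pm}=\frac{\mu_\pm\,\delta A}{4\pi R^2}\tag{10}$$
has the same value on both sides, because either $[\mu]=0$ or $\delta A=0$. Since $W'=a-4\pi rw/W$, Eq. (1) yields
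$$DW=a\zeta-4\pi R\chi-\frac{\epsilon}{RW}.\tag{11}$$
By Eqs. (5) and (7), $[DW]=-D(4\pi R\sigma)=[a]\zeta$, so $[\epsilon/W]=0$. As $\epsilon$ vanishes at the center, it vanishes everywhere. This argument also holds for $s=0$.

We next perturb the equation of motion, $s^2e^{-2\alpha}\xi=\Delta(Wa)-\Delta g$. Its two terms are
$$\Delta(Wa)=W^2\left\{\alpha'\Big(\alpha'\xi+\frac{2\xi}{r}-\frac{\Delta P}{w}\Big)-\frac{(\Delta P)'+4f\xi/r}{w}\right\},\qquad \Delta g=\Big(S-\frac{2g}{r}\Big)\xi+4\pi r\Delta P .$$
In terms of $u\doteq r^2e^{-\alpha}\xi$ and $y\doteq-e^{2\alpha+\beta}\Delta P$, and with $\Delta P=K\Delta n/n$, we recover the pulsation equations (Chandrasekhar 1964; Anninos & Rothman 2002)
$$y=pu',\qquad y'=(q+s^2I)u,\tag{12}$$
$$p=\frac{Ke^{3\alpha+\beta}}{r^2},\quad I=\frac{we^{\alpha+3\beta}}{r^2},\quad q=\frac{e^{3\alpha+\beta}}{r^2}\Big(\frac{4P'}{r}-w\alpha'^2+we^{2\beta}S\Big).\tag{13}$$
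The boundary conditions are $u=O(r^3)$ at the center and $y(R_s)=0$.

It remains to perturb the second of Eqs. (7). The background satisfies $g'=S-2g/r+4\pi w(1-r\alpha')$, whence
$$Dg=(S-2g/R)\zeta+4\pi R\Delta P+4\pi\chi(W-Ra).$$
Inserting this and Eq. (11) into $W\,Da=s^2e^{-2\alpha}\zeta+Dg-a\,DW$ gives, on each side,
$$Da=\frac{(s^2e^{-2\alpha}+S-a^2)\zeta+4\pi R\Delta P}{W}-\frac{2a\zeta}{R}+4\pi\chi .\tag{14}$$
The last term has no jump, so the conversion drops out as it did in section 2. Equation (5) gives $[Da]=-8\pi(\sigma+\mathcal P+2\mathcal K)\zeta/R$, and Eq. (7) gives $[1/W]=4\pi R\sigma/W_+W_-$. Therefore
$$\Big[\frac{\Delta P}{W}\Big]=-\left\{\frac{\sigma s^2e^{-2\alpha}}{W_+W_-}+\frac{4\mathcal K-2\mathcal P}{R^2}+\frac{1}{4\pi R}\Big[\frac{S-a^2}{W}\Big]\right\}\zeta .\tag{15}$$

At a permeable interface the baryon flux is $se^{-\alpha}\chi/\mu$. It is again driven by $[D\mu]$, because the electric potential is continuous, and the heat it releases is of second order. Since $\Delta\mu=\Delta P/n$ and $b=\theta\chi$, the kinetic law is
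$$\mu\,[\Delta P/w]+\chi\,[\theta\mu']=\mathcal Z(s)\,se^{-\alpha}\chi/\mu .\tag{16}$$

Now define $z\doteq R^2e^{-\alpha}\zeta$ and $x\doteq R^2e^{-\alpha}\chi$. Equations (10), (15) and (16) show that *the junction conditions are*
$$u_\pm=z-\theta_\pm x,\qquad [y]=(\kappa+s^2J)\,z,\qquad[\theta y]=-(\lambda+sZ)\,x,\tag{17}$$
*with the last one replaced by $x=0$ at an impermeable interface.* The coefficients are
$$J=\frac{\sigma e^{\alpha}}{R^2W_+W_-},\qquad \kappa=\frac{e^{3\alpha}}{R^4}\left\{4\mathcal K-2\mathcal P+\frac{R}{4\pi}\Big[\frac{S-a^2}{W}\Big]\right\},$$
$$\lambda=-\frac{e^{3\alpha}}{R^2}\Big[\frac{\theta\mu'}{\mu}\Big],\qquad Z=\frac{e^{2\alpha}\mathcal Z}{\mu^2R^2}.$$

Three limits provide checks.

- For $Q=x=s=0$, Eq. (15) is the variation of the static identity $2\mathcal P/R=[Pe^\beta]+[\cosh\beta]/4\pi R^2$. This is the relativistic condition of PR15.
- For a neutral shell in vacuum with a flat interior, $\kappa$ vanishes at $\mathcal K/\mathcal P=(1+2W_++3W_+^2)/4W_+^2$. This is the known stability threshold (LeMaitre & Poisson 2019).
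- For a bare interface between neutral barotropic phases, Eqs. (17) become $[\Delta P]=0$ and $[\xi]=\lambda(\lambda+sZ)^{-1}\Delta P\,[1/P']$. The rapid and slow conditions follow for $Z=0$ and $Z\to\infty$.

The interpolation of Rau & Sedrakian (2023) amounts to a constant $sZ$ in the last formula. It therefore describes a static restoring force, and not a finite rate.

## 4. The number of unstable modes

Let $v$ stand for a function $u$ with $u(0)=0$, together with numbers $z_i,x_i$ obeying the first of Eqs. (17) at each interface $R_i$. At impermeable interfaces $x_i=0$. Define
$$\mathcal E[v]\doteq\int_0^{R_s}\!\big(p|u'|^2+q|u|^2\big)dr+\sum_i\big(\kappa_i|z_i|^2+\lambda_i|x_i|^2\big),\tag{18}$$
$$\mathcal I[v]\doteq\int_0^{R_s}\!I|u|^2dr+\sum_iJ_i|z_i|^2,\qquad T_s\doteq\mathcal E+s^2\mathcal I+\sum_isZ_i(s)|x_i|^2,$$
where derivatives are taken layer by layer.

If $v$ solves Eqs. (12) and (17), an integration by parts with $[y\tilde u]=[y]\tilde z-[\theta y]\tilde x$ gives, for every real $\tilde v$,
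$$T_s(v,\tilde v)=y(R_s)\,\tilde u(R_s).\tag{19}$$
Conversely, if $T_s(v,\cdot)=0$, independent variations of $\tilde u$, $\tilde z_i$ and $\tilde x_i$ return Eqs. (12), (17) and $y(R_s)=0$. The modes are thus exactly the kernel of $T_s$.

We parametrize $v$ by $\psi\doteq\sqrt p\,u'\in L^2(0,R_s)$ and the $x_i$:
$$u(r)=\int_0^r\frac{\psi}{\sqrt p}\,d\bar r-\sum_{R_i<r}[\theta]_ix_i,\qquad\|v\|^2\doteq\|\psi\|^2+\sum_i|x_i|^2 .$$
The functions $r^2p$ and $r^2I$ are bounded above and below by positive constants, and $r^2q$ is bounded. Hence $|u|\le Cr^{3/2}\|v\|$. For a solution this makes $y$ bounded, so that $u=O(r^3)$ as required.

The part of $\mathcal E-\|v\|^2$ that is quadratic in $\psi$ has the bounded kernel
$$\frac{1}{\sqrt{p(r)p(\bar r)}}\Big(\int_{r_>}^{R_s}q\,dr+\sum_{R_i>r_>}\kappa_i\Big),\qquad r_>\doteq\max(r,\bar r),$$
and the rest has finite rank. The same argument applies to $\mathcal I$. So $T_s$ is the identity plus a compact operator. For real $s$ it has a finite *index*, the largest dimension of a subspace on which it is negative.

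We will also need a continuity property. Suppose that a family of backgrounds converges, with $r^2p$ and $r^2q$ converging almost everywhere under uniform bounds as above. After rescaling $r$ by $R_s$, the kernels converge in $L^2$, so the operators converge in norm. The index of $\mathcal E$ is therefore constant near any star that has no zero mode.

We now show that growing modes have real $s$. A passive impedance satisfies $|\arg Z(s)|\le|\arg s|$ for $\operatorname{Re}s>0$ (Brune 1931). In the open first quadrant it follows that $\operatorname{Im}(sZ)\ge0$, while $\operatorname{Im}s^2>0$. Moreover $\mathcal I[v]>0$ for $v\ne0$, because $[\theta]\neq0$. Hence $\operatorname{Im}T_s[v]>0$, and there is no mode there. Complex conjugation excludes the fourth quadrant. The inequality $\operatorname{Im}(sZ)\ge0$ also shows that $sZ(s)$ is nondecreasing on the positive axis.

Consequently $T_s$ is continuous and strictly increasing for $s\ge0$, with $T_0=\mathcal E$. It is positive for large $s$. Indeed, $|q|\le CI$, the numbers $z_i,x_i$ are combinations of $u_\pm(R_i)$, and $|u_\pm|^2\le\delta\|\psi\|^2+C_\delta\mathcal I[v]$ for any $\delta>0$. By the min–max principle, each negative eigenvalue of $T_0$ crosses zero exactly once, and no other eigenvalue vanishes for $s>0$.

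We conclude that *all growing modes are purely exponential, and their number, with multiplicity, is*
$$N=\operatorname{ind}\mathcal E,\tag{20}$$
*whatever the impedances are. The number $N(s)$ of modes with growth rate larger than $s$ is $\operatorname{ind}T_s$.*

The mechanism is that of the Kelvin–Tait–Chetaev theorem, which Cheng et al. (2026) use in infinite-dimensional form for viscous rotating stars. Raising the impedances slows the unstable modes but removes none of them. Making $k$ interfaces strictly impermeable imposes $k$ linear constraints, and so lowers $N$ by at most $k$.

We now evaluate the index. Fix $s\ge0$ and set
$$\kappa_s\doteq\kappa+s^2J,\qquad\lambda_s\doteq\lambda+sZ,\qquad\Lambda\doteq\lambda_s+\theta_+\theta_-\kappa_s .$$
Integrate Eq. (12) outward from the regular center, without imposing the surface condition. If $\Lambda\ne0$, Eqs. (17) continue the solution across a permeable interface by
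$$x=-\frac{[\theta]y_-+\theta_+\kappa_su_-}{\Lambda},\quad u_+=u_--[\theta]x,\quad y_+=y_-+\kappa_s(u_-+\theta_-x).\tag{21}$$
At an impermeable one, put $x=0$. Assume for now that all $\Lambda_i\neq0$, and that $u$ vanishes neither at an interface nor at $R_s$.

Truncate $T_s$ at a radius $r$, and let $\nu(r)$ be its index on trial vectors with $\tilde u(r)=0$. By the truncated version of Eq. (19), our solution is $T_s$-orthogonal to all these vectors. Where $u(r)\neq0$, the truncated form is thus the direct sum of a form of index $\nu(r)$ and the single square $h\,\tilde u(r)^2$, with $h\doteq y/u$. We follow $\nu$ outward.

- Within a layer, this square supplies the inner boundary condition of an ordinary Sturm–Liouville problem. By Sturm's oscillation theorem, $\nu$ increases by the number of zeros of $u$ in the layer. The same holds in the central layer for the regular solution (Weidmann 1987).
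- At an impermeable interface $\tilde u_+=0$ forces $\tilde u_-=\tilde z=0$, so $\nu$ does not change.
- At a permeable interface $\tilde u_+=0$ leaves $\tilde x$ free, with $\tilde u_-=[\theta]\tilde x$ and $\tilde z=\theta_+\tilde x$. The form gains the square $(h_-[\theta]^2+\kappa_s\theta_+^2+\lambda_s)\tilde x^2$. By Eq. (21), its coefficient equals $\Lambda u_+/u_-$.
- At the surface, releasing the condition $\tilde u(R_s)=0$ adds the square $h\,\tilde u(R_s)^2$.

Adding these contributions, *the number of modes growing faster than $e^{st}$ is*
$$N(s)=\#\{\text{zeros of }u\text{ inside the layers}\}+\#\{\text{permeable }i:\ \Lambda_iu_+u_-<0\}+\mathbf 1\{uy<0\text{ at }R_s\},\tag{22}$$
*and $N=N(0)$ follows from a single static integration.* Here $\mathbf 1\{\cdot\}$ is one if the condition holds and zero otherwise. When $\Lambda<0$, an interface counts as a node precisely when $u$ does *not* change sign across it.

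The excluded cases cause no loss. Since $N$ is independent of the impedances, we may take $Z_i=1$. Each $\Lambda_i$ is then strictly increasing in $s$, and each truncated form is singular for only finitely many $s$. Equation (22) therefore applies, and gives $N$, for all small $s>0$.

## 5. Turning points in stratified systems

Consider a smooth sequence of equilibria, with parameter $\ell$ and nonzero tangent, *made of the same matter*. By this we mean that the following are kept fixed:

- the functions $\rho(n,A)$ and the charge of each fluid element;
- the equation of state and the charge of each interface;
- the baryon number inside each impermeable interface.

Permeable interfaces keep $[\mu]=0$, and the total baryon number $A_s$ varies. Choosing a sequence to match the perturbations is the idea behind the classical static criteria (e.g., Bisnovatyi-Kogan & Blinnikov 1974).

We assume $P'(R_s)<0$, which is automatic in neutral stars. We also assume that no nonzero static solution of Eqs. (12) and (17), regular at the center, has $u=y=0$ at $R_s$. This holds whenever all $\Lambda_i\neq0$ at $s=0$: by Eqs. (17), $u_+=y_+=0$ implies $\Lambda x=0$, and hence $u_-=y_-=0$.

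Two static solutions satisfy $y\tilde u=\tilde yu$ at $R_s$, by Eq. (19). They are therefore proportional. The derivative along the sequence at fixed $A$ is such a solution, because the derivation in section 3 holds for $s=0$.

At the surface put $b=dR_s/d\ell-\xi$. Then $\Delta P+P'b=0$ and $dA_s/d\ell=4\pi R_s^2ne^\beta b$, so that
$$y(R_s)=\frac{e^{2\alpha}P'}{4\pi R_s^2n}\frac{dA_s}{d\ell},\qquad u(R_s)=R_s^2e^{-\alpha}\Big(\frac{dR_s}{d\ell}-b\Big).\tag{23}$$
A zero mode thus exists if and only if $dA_s/d\ell=0$. Everywhere else $N$ is locally constant.

Near a zero of $dA_s/d\ell$, the value $u(R_s)$ is nonzero and has the sign of $dR_s/d\ell$. The form restricted to $\tilde u(R_s)=0$ then has no kernel, so its index $\nu(R_s)$ is constant. The remaining square $h\,\tilde u(R_s)^2$ is negative exactly when $uy<0$.

We conclude that *$N$ can change only where $dA_s/d\ell=0$, and near such a point*
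$$N=\text{const}+\mathbf 1\left\{\frac{dA_s}{d\ell}\,\frac{dR_s}{d\ell}>0\right\}.\tag{24}$$
If the charge density vanishes at the surface, then $dM/d\ell=4\pi R_s^2\rho b=\mu e^{-\beta}dA_s/d\ell$, and $A_s$ may be replaced by the total mass $M$. With $R_s$ on the horizontal axis, an unstable mode is gained at each extremum of $M$ where the curve turns counterclockwise, and lost at each one where it turns clockwise. For a single neutral barotropic layer, this is the turning-point principle of Hao & Xu (2026), whose proof also uses the derivative of the equilibrium family.

## 6. A specific example: stars with a small core

Section 5 does not cover the birth of a new phase at the center. Consider a family of neutral stars whose innermost interface is permeable, separates two barotropic phases, and has radius $R\to0$. Let the pressures on its two sides tend to $P$, and the densities to $\rho_->\rho_+$. Let the rest of the star converge to a coreless star with $N_0$ growing modes and no zero mode.

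Surface forces compete with gravity when $\sigma$, $\mathcal P$ and $\mathcal K$ are $O(R^3)$. We assume this scaling, which includes the bare case, and that $(2\mathcal K+\mathcal P)/R^3$ has a limit.

Let $v_0$ be the trial vector with $u=0$ in the core and $u=1$ outside it. This is the displacement $\xi\propto r^{-2}$ familiar from Newtonian studies of small cores. It has $x=-1/[\theta]$ and $z=-\theta_-/[\theta]$ at $R$, so
$$\mathcal E[v_0]=\frac{\lambda+\kappa\theta_-^2}{[\theta]^2}+\int_R^{R_s}q\,dr+O(1),\tag{25}$$
where the $O(1)$ term comes from the other interfaces.

Write $\rho_*\doteq\rho_--\rho_+$. In the limit we have $\theta_\pm\to1/w_\pm$, $[\theta]\to\rho_*/w_+w_-$ and $a_\pm/R\to4\pi(\rho_-+3P)/3$. Equations (7) give $[m/W]=4\pi R^2\sigma+o(R^5)$, and hence $R[P/W]=2\mathcal P+o(R^3)$ and $[a^2/W]=O(R^4)$. Using $\mu'/\mu=-\alpha'$, we obtain
$$Re^{-3\alpha}\lambda\to\frac{4\pi}{3}\frac{(\rho_-+3P)\rho_*}{w_+w_-},\qquad Re^{-3\alpha}\kappa=\frac{4\mathcal K+2\mathcal P}{R^3}+o(1).\tag{26}$$

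For neutral matter, Eq. (13) reads
$$q=-\frac{we^{3\alpha+\beta}}{r^2}\Big\{\alpha'^2+e^{2\beta}\Big(\frac{4m}{r^3}+8\pi P\Big)\Big\}.\tag{27}$$
At $r=R\eta$, with $\eta>1$ fixed, $m/r^3\to4\pi(\rho_++\rho_*\eta^{-3})/3$. Since $r^2q$ is uniformly bounded, dominated convergence in $\eta$ yields
$$Re^{-3\alpha(R)}\int_R^{R_s}q\,dr\to-\frac{4\pi}{3}w_+(\rho_-+3\rho_++6P).\tag{28}$$
We insert Eqs. (26) and (28) into Eq. (25) and use the identity
$$w_-(\rho_-+3P)-\rho_*(\rho_-+3\rho_++6P)=w_+(3w_+-2\rho_-).$$
The result is $Re^{-3\alpha}\mathcal E[v_0]\to2w_+^2\Theta/\rho_*^2$, where
$$\Theta\doteq\frac{2\pi}{3}(\rho_--\rho_+)(3\rho_++3P-2\rho_-)+\lim_{R\to0}\frac{2\mathcal K+\mathcal P}{R^3}.$$

A trial vector alone gives only a sufficient condition for instability, so we must also control the other directions. Every vector is a multiple of $v_0$ plus a vector $v$ with $x=0$ at $R$. For such $v$, the bound $|u|\le Cr^{3/2}\|v\|$ is uniform in $R$. Since $\kappa=O(1/R)$, this has two consequences.

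First, $\kappa|u(R)|^2=O(R^2)\|v\|^2$. By the continuity property of section 4, $\mathcal E[v]$ then converges in norm to the energy of the coreless star. Second, $|\mathcal E(v_0,v)|\le C\|v\|$, because $qu$ is bounded by a multiple of the integrable function $r^{-1/2}\|v\|$.

Suppose $\Theta\neq0$. Completing the square in $v_0$ leaves the form $\mathcal E[v]-|\mathcal E(v_0,v)|^2/\mathcal E[v_0]$. The correction is $O(R)\|v\|^2$, so this form has index $N_0$ and no kernel for small $R$.

Thus, *for $\Theta\ne0$ and all sufficiently small $R$,*
$$N=N_0+\mathbf 1\{\Theta<0\},\tag{29}$$
*whereas $N=N_0$ if the boundary of the core is made impermeable.*

For a bare interface, $\Theta<0$ is the condition $2\rho_->3(\rho_++P)$ of Seidov (1971), which extends that of Lighthill (1950); see also Lindblom (1998) and Fraga & Jorás (2026). Now take a pure tension, $\sigma=-\mathcal P=\tau$ with $\mathcal K=0$, and a transition that is stable by Seidov's criterion. To leading order in small $\tau$, the core carries an unstable mode exactly when $R<R_c$, where
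$$R_c^3=\frac{3\tau}{2\pi(\rho_--\rho_+)(3\rho_++3P-2\rho_-)}.\tag{30}$$
This is the radius at which the unstable critical droplet of nucleation theory becomes a stable core. For $\tau=30$ MeV fm$^{-2}$ and $(\rho_-,\rho_+,P)=(600,400,50)$ MeV fm$^{-3}$, it is about 7 mm. Equation (26) also shows that $\Lambda<0$ for $R\ll R_c$, so the factor $\Lambda$ in Eq. (22) cannot be omitted.

## 7. Hybrid stars with bare interfaces

Take finally a neutral barotropic equation of state with finitely many Maxwell transitions, all permeable, and parametrize the stars by their central pressure $P_c$. At every interface $\kappa=J=0$ and, for $s=0$, $\Lambda=\lambda=e^{3\alpha}a[1/w]/R^2>0$. Section 5 therefore applies between the transition pressures. The equilibria are continuous in $P_c$ across these pressures (Lindblom 1998), so section 6 applies there.

As $P_c\to0$ we have $R_s\to0$ and $\int|q||u|^2dr\le CR_s^2\|\psi\|^2$, so $N=0$ at the start of the sequence. Assume that the zeros of $dM/dP_c$ are isolated. Assume also that no new phase is born with $\Theta=0$, or in a star that has a zero mode.

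Equations (24) and (29) then give, *for any permeable kinetics,*
$$N(P_c)=n_{\rm ccw}-n_{\rm cw}+\#\{\text{transitions below }P_c\text{ with }2\rho_->3(\rho_++P)\}.\tag{31}$$
Here $n_{\rm ccw}$ and $n_{\rm cw}$ count the smooth extrema of $M$ passed counterclockwise and clockwise. The last term counts the cusps of the mass–radius curve. A cusp always adds an unstable mode, even when it is a local minimum of $M$.

We can also prove that a slow stable branch always exists. Consider a star with at least one interface at a smooth stability limit, where $\mathcal E\ge0$ has a one-dimensional kernel. The interface terms of $\mathcal E$ are $\lambda[u]^2/[\theta]^2$, so replacing $u$ by $|u|$ does not raise the energy. The zero mode can thus be taken nonnegative.

By Eq. (27), $y'=qu\le0$, and $u$ vanishes on no interval. Since $y$ is continuous and $y(R_s)=0$, we have $y>0$ inside the star. Hence $x=-[\theta]y/\lambda\neq0$ at every interface. Making any one interface impermeable removes the zero mode and leaves $\mathcal E$ strictly positive, and this persists on an open interval of $P_c$. When stability is lost at a cusp instead, section 6 gives the same conclusion for the new interface.

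Therefore, *whenever a hybrid sequence loses stability, it continues into a branch of positive length that is stable with impermeable interfaces. With permeable interfaces, every star on that branch is unstable, however slow the conversion.* For a star with $k$ interfaces, the branch cannot extend to where Eq. (31) gives $N>k$.

## 8. Conclusions

We have found the junction conditions for a massive, stressed and charged interface through which matter converts at any rate. They give the radial problem a symmetric variational form in which interfaces and bulk are treated together, so no separate hypothesis on the stability of the interfaces is needed. The number of growing modes is fixed by static data and by which interfaces are permeable. It can be obtained from one integration, Eq. (22), or followed along an equilibrium sequence, Eqs. (24), (29) and (31). The conversion kinetics sets the growth times, which may be very long, but not the number of unstable modes.

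The analysis is linear and assumes a nonzero density at the stellar surface. It does not include the diffusion of several conserved species through the bulk, studied by Zhang (2026), whose conservation laws can shift the neutral point. It is also restricted to radial motion. Self-gravitating fluid shells in vacuum are unstable to nonradial perturbations (Pitre et al. 2026), and it remains to be determined when the surrounding fluid suppresses that instability.
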